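\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\QAM}{\mathsf{QAM}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\E}{\operatorname*{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{AM with Multiple Quantum Merlins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two classical Merlins who receive independent challenges can prove a \textsc{3Sat} instance of size $n$ with $\widetilde O(\sqrt n)$ bits. Two unentangled quantum Merlins who receive no challenges can do it with $\widetilde O(\sqrt n)$ qubits. Aaronson, Impagliazzo and Moshkovitz showed that the first bound is optimal under the Exponential Time Hypothesis (ETH), and conjectured that the second is too. They also showed that $\AM(2)=\AM$.

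We show that the square-root barrier disappears when the two models are combined. If each Merlin of $\AM(2)$ is replaced by a pair of unentangled quantum Merlins, then $\widetilde O(n^{1/3})$ qubits suffice, with a single challenge of $O(\log n)$ bits. Under the ETH, approximating the corresponding games of size $N$ therefore takes time $N^{\widetilde\Omega(\log^2N)}$. With $r$ public challenges revealed in sequence, the cost drops to $\widetilde O(n^{1/(r+2)})$.

We also determine whether the collapse $\AM(2)=\AM$ survives quantum messages. It fails if the \emph{challenges} are quantum: two unentangled Merlins who receive halves of independent EPR pairs, and who answer classically, can prove exactly $\NEXP$. It survives if only the \emph{answers} are quantum: polynomially many Merlins with independent classical challenges stay within $\mathsf{BP}\cdot\QMA(2)$. The proof is a subsampling theorem whose sample size is polynomial in the number of answer qubits.
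\end{abstract}

\tableofcontents

\section{Introduction}

Multi-prover proof systems reach $\NEXP$ by cross-examination: the verifier asks related questions and compares the replies \cite{bfl}. Two well-studied models keep the provers apart but take this tool away. In $\AM(2)$, introduced by Aaronson, Impagliazzo and Moshkovitz \cite{aim}, the questions are independent. In $\QMA(2)$ \cite{kmy} there are no questions, and the provers send unentangled quantum states.

The two models behave alike. Each has a protocol for \textsc{3Sat} with $\widetilde O(\sqrt n)$ communication \cite{aim,abdfs,hm}, and in each the square root comes from the birthday paradox. For $\AM(2)$ the rest of the story is known. The exponent $1/2$ is optimal under the ETH, for any number of Merlins, and $\AM(k)=\AM$ \cite{aim,bccfm}. The authors of \cite{aim} proposed these facts as a guide to $\QMA(2)$. They conjectured a quasipolynomial-time algorithm for the Best Separable State problem, which would make $\sqrt n$ optimal there as well.

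We study the model that contains both.

\begin{definition}[Quantum Free Games]\label{game}
A \emph{quantum free game} $G$ with $k$ teams of size $\ell$ consists of:
\begin{enumerate}
\item[(1)] finite question sets $Y_1,\dots,Y_k$;
\item[(2)] a finite-dimensional answer space $\mathcal H_{ij}$ for member $j\in[\ell]$ of team $i\in[k]$; and
\item[(3)] for each $y\in Y_1\times\dots\times Y_k$, an operator $0\preceq M_y\preceq I$ on $\bigotimes_{ij}\mathcal H_{ij}$.
\end{enumerate}
Its \emph{value} is
\begin{equation}
\omega(G)=\max\ \E_{y}\ \tr\Big[M_y\bigotimes_{i,j}\rho_{ij}(y_i)\Big].
\end{equation}
Here $y$ is uniform, and the maximum is over all functions $\rho_{ij}$ from $Y_i$ to states on $\mathcal H_{ij}$.
\end{definition}

In words, Arthur draws independent challenges $y_1,\dots,y_k$ and shows $y_i$ to every Merlin in team $i$. The Merlins return unentangled states, and Arthur measures them. If the answers are classical, a team is no different from a single Merlin, and we recover the free games of \cite{aim}. If the challenges are trivial, we recover $\QMA(k\ell)$.

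Let $\QAM(k,\ell)$ be the class of languages decided by such games, with messages of polynomial length, a polynomial-time quantum Arthur, and a constant completeness/soundness gap. Then $\QAM(1,1)$ is the class $\QAM$ of \cite{mw}, and $\QAM(2,2)$ is $\AM(2)$ with each Merlin replaced by a $\QMA(2)$ prover.

\subsection{Is Independence Still a Limitation?}

The lesson drawn in \cite{aim} is that extra provers help only when their questions are correlated. Our subject is the following question.

\begin{quotation}
\noindent\emph{Once the messages are quantum, do independent challenges still confine Arthur to a quadratic saving in communication, and to the power of a single challenge?}
\end{quotation}

In general they do not. The saving can be cubic, and with quantum challenges it is exponential. We also identify a broad case in which the classical collapse survives.

We do not settle the Best Separable State conjecture of \cite{aim}, nor whether $\QMA(2)\subseteq\mathsf{EXP}$. Our \textsc{3Sat} protocol needs its challenge, short as it is.

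\section{Our Results}

\subsection{Upper Bounds}

Let $\mathsf{BP}\cdot\QMA(2)$ be the class of languages that have a bounded-error randomized polynomial-time reduction to a promise problem in $\QMA(2)$. It stands to $\QMA(2)$ as $\AM$ stands to $\mathsf{NP}$.

\begin{theorem}\label{collapse}
For every $k$ with $2\le k\le\poly(n)$,
\[
\QMA(2)\subseteq\QAM(k,1)\subseteq\mathsf{BP}\cdot\QMA(2).
\]
The second containment holds even for an inverse-polynomial gap.
\end{theorem}

So when each challenge goes to one Merlin, any number of independent challenges can be replaced by one public random string. The theorem rests on a subsampling result. Given a game $G$ with teams of size $1$, draw $t$ independent uniform questions from each $Y_i$. Let $G_S$ be the game in which Merlin $i$ is asked one of his $t$ sampled questions, chosen uniformly. Repeated samples count as distinct questions.

\begin{theorem}[Subsampling of Quantum Free Games]\label{sub}
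Let $G$ have $k$ teams of size $1$. Let $\Lambda\geq1$ be at least the natural logarithm of the total answer dimension. If $0<\varepsilon\le1$ and $t\geq136\,k^4\Lambda^2/\varepsilon^4$, then
\[
\omega(G)\le\E_S[\omega(G_S)]\le\omega(G)+\varepsilon .
\]
\end{theorem}

The classical subsampling theorems \cite{avkk,bhhs,bccfm} need a sample that grows with the logarithm of the alphabet size. A net of $q$-qubit states has $2^{2^{\Omega(q)}}$ elements, so they would require exponentially many questions here.

\subsection{Hardness Results}

Our main protocol breaks the square-root barrier.

\begin{theorem}\label{cube}
There is a $\QAM(2,2)$ protocol for \textsc{3Sat} instances of size $n$ that uses $\widetilde O(n^{1/3})$ qubits of communication. It has completeness $1-o(1)$ and soundness $1-\Omega(1)$. One team receives an $O(\log n)$-bit challenge and the other receives none.
\end{theorem}

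Classical free games of size $N$ can be approximated to constant error in time $N^{O(\log N)}$, and the same is conjectured for Best Separable State \cite{aim}. The common generalization of these two statements is false under the ETH.

\begin{corollary}\label{eth}
Assume the ETH. For some constant $\varepsilon>0$, approximating the value of an explicitly given quantum free game of size $N$, with two teams of size two, to within $\pm\varepsilon$ requires time $N^{\widetilde\Omega(\log^2N)}$.
\end{corollary}

Theorem \ref{cube} is the first case of a tradeoff. In an \emph{$r$-round public-coin protocol}, Arthur announces random strings $c_1,\dots,c_r$ one at a time. There are $r+1$ teams of two unentangled Merlins, and team $i\in\{0,\dots,r\}$ answers after seeing only $c_1,\dots,c_i$. For $r=1$ this is a $\QAM(2,2)$ protocol.

\begin{theorem}\label{rounds}
For every constant $r\geq1$, \textsc{3Sat} has an $r$-round public-coin protocol with $\widetilde O(n^{1/(r+2)})$ qubits of communication and challenges of $O(\log n)$ bits. It has completeness $1-o(1)$ and soundness $1-\Omega(1)$.
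\end{theorem}

With classical answers, such a protocol is an ordinary interactive proof. A search of its game tree then shows that it needs $\Omega(n)$ bits under the randomized ETH, however large $r$ is.

Finally we make the challenges quantum. The standard quantum version of a public coin is half of an EPR pair \cite{kln}. Let $\AM^{\mathrm q}(2)$ be defined like $\AM(2)$, with a constant gap and the following change. Arthur sends each Merlin the halves of polynomially many fresh EPR pairs. Each Merlin measures what he received and returns a \emph{classical} string. Arthur then performs a polynomial-time quantum computation on the two strings and the halves he kept. The Merlins share no entanglement, and their challenges are independent and maximally mixed.

\begin{theorem}\label{nexp}
$\AM^{\mathrm q}(2)=\NEXP$. Moreover, \textsc{3Sat} has an $\AM^{\mathrm q}(2)$ protocol with $O(\log n)$ communication and a constant gap.
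\end{theorem}

\section{Detailed Overview of Results}

\subsection{The \textsc{3Sat} Protocol}

A labeling $\alpha$ of a constraint graph on $N$ vertices has a short \emph{fingerprint}, the state $N^{-1/2}\sum_v\ket{v,\alpha(v)}$. The known $\QMA(2)$ protocols ask for about $\sqrt N$ copies of it. With that many, Arthur can expect to observe both ends of some edge.

We split the edges into about $N^{1/3}$ blocks, each with about $N^{2/3}$ edges. The first team sends $N^{1/3}$ copies of the global fingerprint. This is far too few to reveal an edge, and serves only as a commitment. The second team is told a random block and sends $N^{1/3}$ copies of the fingerprint of that block. Within the block, this is enough for a birthday collision.

It remains to tie the two messages together. Arthur checks whether each global copy lies in the chosen block, and with constant probability one of them does. That copy collapses to the fingerprint of the block, so he can compare it with the second team's state by a swap test.

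This is the step with no classical counterpart. To compare two classical samples, Arthur needs them to land on the same vertex. The swap test compares an entire block at once, so it is enough that one copy lands in the right block.

\subsection{Quantum Challenges}

A swap test lets Arthur check that a state is pure. It does not let him check that the amplitudes all have the same magnitude. EPR pairs enforce this for free. Nothing that Merlin does can change the marginal on Arthur's halves, and Arthur's own corrections will be diagonal. Hence Arthur ends up with a density matrix whose diagonal is exactly uniform.

Such matrices form the feasible region of the Goemans--Williamson relaxation \cite{gw}. The purity test adds the rank-one constraint, and the result is a vector of unit complex numbers. Linear equations on unit complex numbers can express arbitrary Boolean constraints.

\subsection{Subsampling}

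Fix the strategies of all Merlins but the last. On question $y$, the last Merlin's best payoff is the top eigenvalue of a matrix that depends linearly on the others' states. We approximate this eigenvalue by the expectation of a single bounded observable $N_y$, measured on a few copies of those states. The observable does not depend on the strategies. A matrix Hoeffding bound for the operators $N_y$ therefore controls all strategies at once, and no union bound over states is needed.

\section{Earlier Work on Unentangled Proofs}

Blier and Tapp \cite{bt} gave a logarithmic-size $\QMA(2)$ protocol for an $\mathsf{NP}$-complete problem, with an inverse-polynomial gap. Aaronson et al.\ \cite{abdfs} obtained a constant gap with $\widetilde O(\sqrt n)$ short proofs. Chen and Drucker \cite{cd} simplified the verifier, and Harrow and Montanaro \cite{hm} reduced the number of provers to two. Natarajan and Zhang \cite{nz} achieved two provers with separate measurements. All the constant-gap protocols have exponent $1/2$.

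In the other direction, Best Separable State in local dimension $d$ can be approximated to constant error in time $\exp(\widetilde O(\sqrt d))$ \cite{bks,jwx}. A quantum oracle separating $\QMA(2)$ from $\QMA$ was found recently \cite{bghhhnn}.

Several modifications of $\QMA(2)$ are known to equal $\NEXP$. They include promises of nonnegative amplitudes \cite{jw,bfm} and of internal separability \cite{bflmw}. Grewal and Kretschmer \cite{gk} reach $\NEXP$ with an interactive unentangled prover, whose challenge depends on a measurement of his first message. Correlated questions also give $\NEXP$ for unentangled provers \cite{km}. Free games with \emph{entangled} provers are treated in \cite{nz}.

\subsection{Connection to Our Results}

Our spread and collision tests are adapted from \cite{bt,abdfs,cd}, and we use the product test of \cite{hm}. Restricting a fingerprint and comparing it with a prover's claim is reminiscent of Raz's use of quantum low-degree extensions \cite{raz}. The new ingredient in Theorems \ref{cube} and \ref{rounds} is the chain of restrictions along public challenges, together with its analysis.

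Theorem \ref{nexp} uses the explicit PCP of Jeronimo and Wu \cite{jw} and the standard method for remotely preparing equatorial states \cite{lo,pati}. It assumes no promise on the provers beyond unentanglement.

Lemma \ref{demerlin} is a quantitative relative of Aaronson's de-Merlinization theorem \cite{aar} and of the quantum OR bound \cite{hlm}. For classical answers, Theorem \ref{sub} gives another proof that $\AM(k)=\AM$. The large-arity subsampling theorem needed to complete the original argument was supplied by Bernasconi et al.\ \cite{bccfm}.

\section{Preliminaries}

The size of a \textsc{3Sat} instance is its number of variables plus clauses. The ETH \cite{ip} says that instances of size $n$ require time $2^{\Omega(n)}$. The notations $\widetilde O(f)$ and $\widetilde\Omega(f)$ hide factors polylogarithmic in $f$.

For unit vectors, $\Delta(\psi,\phi)=\sqrt{1-|\langle\psi|\phi\rangle|^2}$ is the trace distance. The swap test rejects $\rho\otimes\sigma$ with probability $(1-\tr\rho\sigma)/2$. The value of a game is linear in each Merlin's state, so the answers may be assumed pure. Every measurement in our protocols can be implemented in polynomial time with negligible error, and we ignore that error.

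We use Dinur's PCP theorem in the following form. It is the clause/variable graph of the balanced formula described in \cite{aim}.

\begin{theorem}[Dinur \cite{dinur}]\label{pcp}
There are constants $D$, $Q$ and $\varepsilon_0>0$ with the following property. A \textsc{3Sat} instance of size $n$ can be mapped in polynomial time to a simple graph $(V,E)$ with a constraint on each edge, over an alphabet $\Sigma$ of size $Q$. The graph has $N$ vertices, where $n\le N\le n\operatorname{polylog}n$, and all degrees lie between $1$ and $D$. If the instance is satisfiable, some labeling satisfies every edge. Otherwise every labeling violates at least $\varepsilon_0|E|$ edges.
\end{theorem}

The \emph{product test} takes two messages of $m$ registers each. It applies a swap test to each corresponding pair of registers, and accepts if all $m$ tests accept.

\begin{theorem}[Harrow and Montanaro \cite{hm}]\label{product}
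If the product test rejects $\psi\otimes\psi$ with probability $\eta$, then $\Delta(\psi,\xi)=O(\sqrt\eta)$ for some product state $\xi=\xi_1\otimes\dots\otimes\xi_m$. The implied constant is universal. Furthermore, $\QMA(k)$ with $k\le\poly(n)$ provers and an inverse-polynomial gap is contained in $\QMA(2)$.
\end{theorem}

We need the factors to be identical. The \emph{power test} does one of two things, each with probability $1/2$. Either it runs the product test, or it shifts the registers of the second message cyclically by a uniform amount and applies one swap test to the two whole messages. It always accepts $\phi^{\otimes m}\otimes\phi^{\otimes m}$.

\begin{lemma}\label{power}
There is a universal constant $K$ such that, if the power test rejects $\psi\otimes\psi'$ with probability $\eta$, then $\Delta(\psi,\phi^{\otimes m})\le K\sqrt\eta$ for some unit vector $\phi$.
\end{lemma}

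\begin{proof}
We may assume that $\eta$ is below a small constant. The product test accepts with probability
\[
P(\psi,\psi')=2^{-m}\sum_{S\subseteq[m]}\tr\psi_S\psi'_S\le\tfrac12\big(P(\psi,\psi)+P(\psi',\psi')\big),
\]
where $\psi_S$ is the reduced state on $S$. Hence $P(\psi,\psi)\geq1-4\eta$. By Theorem \ref{product}, $\psi$ is within $O(\sqrt\eta)$ of a product state $\xi$.

Let $T$ be the cyclic shift. The second branch of the test gives $\E_t\Delta(\psi,T^t\psi')^2\le4\eta$. For every $u$,
\[
\Delta(\psi,T^u\psi)\le\E_t\big[\Delta(\psi,T^t\psi')+\Delta(T^{t-u}\psi',\psi)\big]\le4\sqrt\eta .
\]
So $\Delta(\xi,T^u\xi)=O(\sqrt\eta)$, which means that $\sum_i-\ln|\langle\xi_i|\xi_{i+u}\rangle|^2=O(\eta)$. Averaging over $u$ gives an index $j$ with $\sum_i-\ln|\langle\xi_i|\xi_j\rangle|^2=O(\eta)$. Take $\phi=\xi_j$.
\end{proof}

\section{Analysis of the Protocols}

We first prove Theorem \ref{rounds}, whose case $r=1$ is Theorem \ref{cube}. Throughout, $r$ is fixed and $n$ is large.

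\subsection{The Basic Protocol}\label{protocol}

Apply Theorem \ref{pcp} and set $b=\lceil N^{1/(r+2)}\rceil$. We arrange most of the edges into a tree of \emph{blocks}.

Color the edges greedily with at most $2D$ colors, so that each color class is a matching. Cut each class into blocks of exactly $b^{r+1}$ edges, and discard the leftovers. This discards at most $2Db^{r+1}=O(N/b)$ edges. The resulting blocks form level $1$, and their union $B_0$ is the root. Since $N/2\le|E|\le DN/2$, we have $|B_0|\geq N/4$, and there are at most $Db$ blocks at level $1$.

For $1\le i<r$, cut each block at level $i$ into $b$ equal blocks, which form level $i+1$. Every block other than the root is a matching, and each block at level $r$ has $b^2$ edges.

For a block $B$ other than the root, let $U(B)$ be the set of endpoints of its edges, and put $U(B_0)=V$. A \emph{register} is a copy of $\mathbb C^V\otimes\mathbb C^\Sigma$. Let $P_B$ project a register onto the vertices in $U(B)$.

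Arthur's challenges choose a uniformly random path $B_0\supset B_1\supset\dots\supset B_r$, one step at a time. Thus team $i$ knows $B_i$ and nothing below it. Every Merlin sends $2b$ registers. Given a satisfying labeling $\alpha$, both members of team $i$ should send $\psi_{B_i}^{\otimes2b}$, where
\begin{equation}
\psi_B=\frac1{\sqrt{|U(B)|}}\sum_{v\in U(B)}\ket{v,\alpha(v)} .
\end{equation}

Arthur runs one of the following $2r+3$ tests, chosen uniformly. Except in the power tests, he uses only the first member of each team.

\begin{enumerate}
\item[(1)] \textbf{Power test $i$}, for $0\le i\le r$. Apply the power test to the two messages of team $i$.

\item[(2)] \textbf{Spread test.} Let $\ket u$ and $\ket+$ be the uniform superpositions over $V$ and $\Sigma$. Measure each register of team $0$ with the three projectors
\[
\Pi_{\rm good}=\ket u\bra u\otimes\ket+\bra+,\qquad
\Pi_{\rm bad}=(I-\ket u\bra u)\otimes\ket+\bra+,\qquad
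I-\Pi_{\rm good}-\Pi_{\rm bad}.
\]
Accept if no outcome is bad and at least $b/Q$ outcomes are good.

\item[(3)] \textbf{Link test $i$}, for $1\le i\le r$. Measure each register of team $i-1$ with $\{P_{B_i},I-P_{B_i}\}$. If the outcome $P_{B_i}$ never occurs, accept. Otherwise, apply a swap test to the first register that gave this outcome and the first register of team $i$.

\item[(4)] \textbf{Collision test.} Measure all registers of team $r$ in the standard basis. Reject if two outcomes $(v,a)$ and $(w,a')$ violate the constraint on an edge $vw\in B_r$.
\end{enumerate}

The total communication is $O(b\log N)=\widetilde O(n^{1/(r+2)})$.

Honest Merlins always pass the power, link and collision tests. For the link test, note that $P_{B_i}\psi_{B_{i-1}}$ is proportional to $\psi_{B_i}$. In the spread test, an honest register is never bad and is good with probability $1/Q$. By a Chernoff bound the completeness is $1-e^{-\Omega(b)}$.

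\subsection{Soundness}

Suppose the instance is unsatisfiable. We first analyze \emph{ideal} strategies. In these, the first member of the team that knows $B$ sends $\phi_B^{\otimes2b}$, for an arbitrary unit vector $\phi_B$.

The root state defines a labeling: let $\alpha(v)$ maximize $|\phi_{B_0}(v,a)|$ over $a\in\Sigma$. We follow the edges violated by $\alpha$ down the tree.

\begin{definition}
Let $0<\delta\le1$. An edge $vw\in B$ is a \emph{$\delta$-witness} for $B$ if $\alpha$ violates it and
\[
|\phi_B(v,\alpha(v))|^2\geq\frac\delta{|B|},\qquad|\phi_B(w,\alpha(w))|^2\geq\frac\delta{|B|}.
\]
The block $B$ is \emph{$\delta$-exposed} if it has at least $\delta|B|$ such edges.
\end{definition}

\begin{lemma}\label{root}
If the spread test accepts with probability at least $3/4$, then $B_0$ is $\delta_0$-exposed, where $\delta_0=\min\{\varepsilon_0/2,\ 1/(64Q^2)\}$.
\end{lemma}

\begin{proof}
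Write $\phi=\phi_{B_0}$. Let $x$ and $y$ be the probabilities that one register gives a good and a bad outcome respectively. Markov's inequality gives $2bx\geq\frac34\cdot\frac bQ$, so $x\geq1/(4Q)$. Also $(1-y)^{2b}\geq3/4$, so $y\le1/(2b)$.

Define $z\in\mathbb C^V$ by $z_v=Q^{-1/2}\sum_a\phi(v,a)$. Then $z=\zeta u+z^\perp$, where $|\zeta|^2=x$ and $\|z^\perp\|^2=y$. Call $v$ \emph{light} if $|z_v|^2<x/(4N)$. A light vertex has $|z_v^\perp|^2>x/(4N)$, so there are at most $4Ny/x=O(N/b)$ light vertices. Every other vertex satisfies
\[
|\phi(v,\alpha(v))|^2\geq\frac{|z_v|^2}Q\geq\frac1{16Q^2N}\geq\frac1{64Q^2|B_0|}.
\]
The labeling $\alpha$ violates at least $\varepsilon_0|E|$ edges. Only $O(N/b)$ edges were discarded or touch a light vertex. For large $n$, at least $\varepsilon_0|B_0|/2$ violated edges remain.
\end{proof}

The next lemma is the heart of the analysis.

\begin{lemma}\label{descent}
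Let $B$ be a $\delta$-exposed block at a level below $r$. Put
\[
\delta'=\frac{\delta^2}{16D},\qquad\tau=\frac{\delta\delta'}{16}\Big(1-e^{-2\delta^2/D}\Big).
\]
For at least a $\delta/4$ fraction of the children $B'$ of $B$, either $B'$ is $\delta'$-exposed, or the link test between $B$ and $B'$ rejects with probability at least $\tau$.
\end{lemma}

\begin{proof}
Let $C\le Db$ be the number of children. Each child is a matching with $|B'|=|B|/C$ edges. Put $p_{B'}=\|P_{B'}\phi_B\|^2$.

At least a $\delta/2$ fraction of the children contain at least $(\delta/2)|B'|$ of the $\delta$-witnesses for $B$. Each vertex lies in at most $D$ of the sets $U(B')$, so $\sum_{B'}p_{B'}\le D$. Hence at most a $\delta/4$ fraction of the children have $p_{B'}>4D/(\delta C)$. This leaves at least a $\delta/4$ fraction that contain $(\delta/2)|B'|$ witnesses and have $p_{B'}\le4D/(\delta C)$. Fix such a child.

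Its witnesses have distinct endpoints, so
\[
p_{B'}\geq2\cdot\frac\delta2|B'|\cdot\frac\delta{|B|}=\frac{\delta^2}C\geq\frac{\delta^2}{Db}.
\]
The link test therefore reaches its swap test with probability at least $1-e^{-2\delta^2/D}$. When it does, it compares $\phi_{B'}$ with $\chi=P_{B'}\phi_B/\sqrt{p_{B'}}$. At every endpoint $v$ of a witness in $B'$,
\begin{equation}\label{chi}
|\chi(v,\alpha(v))|^2\geq\frac\delta{|B|}\cdot\frac{\delta C}{4D}=\frac{4\delta'}{|B'|}.
\end{equation}

Let $\gamma=\delta\delta'/8$. If $\Delta(\chi,\phi_{B'})^2\geq\gamma$, then the link test rejects with probability at least $\tau$. Otherwise
\begin{equation}\label{moduli}
\sum_{v,a}\big(|\chi(v,a)|-|\phi_{B'}(v,a)|\big)^2\le2-2|\langle\chi|\phi_{B'}\rangle|\le2\gamma .
\end{equation}
Consider a $\delta$-witness for $B$ that lies in $B'$ but is not a $\delta'$-witness for $B'$. By \eqref{chi}, one of its endpoints contributes at least $\delta'/|B'|$ to \eqref{moduli}. Since $B'$ is a matching, there are at most $2\gamma|B'|/\delta'=(\delta/4)|B'|$ such edges. So $B'$ has at least $(\delta/4)|B'|\geq\delta'|B'|$ witnesses of its own.
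\end{proof}

At the bottom of the tree, the birthday paradox applies.

\begin{lemma}\label{leaf}
If a block $B$ at level $r$ is $\delta$-exposed, then the collision test on $B$ rejects with probability at least $\delta^3/4$.
\end{lemma}

\begin{proof}
Let $R$ be the number of witnesses, so that $\delta b^2\le R\le b^2$. Orient each witness arbitrarily, and put $\theta=\delta/b^2$.

The $2b$ outcomes are independent. For each endpoint $v$ of a witness, each outcome equals $(v,\alpha(v))$ with probability at least $\theta$. Using independent auxiliary coins, \emph{mark} outcomes so that each one equals $(v,\alpha(v))$ and is marked with probability exactly $\theta$.

Let $X$ count the pairs $i\le b<j$ for which outcomes $i$ and $j$ are marked and are the tail and head of the same witness. The test rejects whenever $X>0$. We have $\mu:=\E X=b^2R\theta^2\in[\delta^3,1]$.

Because $B$ is a matching, two distinct pairs that share an index are both counted with probability $R\theta^3$. Pairs that share no index are independent. Thus
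\[
\E X^2\le\mu+2b^3R\theta^3+\mu^2=\mu(1+2b\theta+\mu)\le4\mu .
\]
Hence $\Pr[X>0]\geq\mu^2/\E X^2\geq\delta^3/4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cube} and \ref{rounds}]
Suppose an arbitrary strategy is rejected with probability $\eta$. Then each test, averaged over the challenges, rejects with probability at most $(2r+3)\eta$.

For each block $B$, use Lemma \ref{power} to replace the first message of the team that knows $B$ by a tensor power $\phi_B^{\otimes2b}$. By Jensen's inequality, the message of each team moves by at most $K\sqrt{(2r+3)\eta}$ on average. Each spread, link or collision test involves at most two teams. So on the resulting ideal strategy, each of these tests rejects with probability at most
\[
\eta'=(2r+3)\eta+2K\sqrt{(2r+3)\eta}.
\]

Assume that $\eta'\le1/4$. Take $\delta_0$ from Lemma \ref{root}. Let $\delta_i$ and $\tau_i$ be the values of $\delta'$ and $\tau$ that Lemma \ref{descent} gives for $\delta=\delta_{i-1}$. Let $e_i$ be the probability that $B_i$ is $\delta_i$-exposed. The three lemmas give
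\[
e_0=1,\qquad e_i\geq\frac{\delta_{i-1}}4\,e_{i-1}-\frac{\eta'}{\tau_i},\qquad\eta'\geq\frac{\delta_r^3}4\,e_r .
\]
All the $\delta_i$ and $\tau_i$ are positive constants. These inequalities therefore force $\eta'$, and hence $\eta$, to exceed a positive constant depending only on $r$.
\end{proof}

\subsection{Quantum Challenges}

We now prove Theorem \ref{nexp}. We need a PCP for $\NEXP$ whose incidence structure can be traversed in both directions.

\begin{theorem}[Jeronimo and Wu \cite{jw}]\label{jwpcp}
There are constants $q$ and $\kappa>0$ with the following property. For every $L\in\NEXP$ and input $x$, there is a system of $R\le2^{\poly(|x|)}$ Boolean constraints, each on at most $q$ variables. It is satisfiable if $x\in L$. Otherwise every assignment violates at least $\kappa R$ constraints. In time $\poly(|x|)$ one can compute:
\begin{itemize}
\item the predicate and the variables of a given constraint;
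\item the number $\deg v$ of constraints that contain a given variable $v$; and
\item a bijection between those constraints and $[\deg v]$, in both directions.
\end{itemize}
\end{theorem}

After adding trivial constraints and halving $\kappa$, we may assume that $R$ is a power of $2$. Let $v(e,i)$ be the $i$th variable of constraint $e$. View its predicate as a function $P_e:\{0,1\}^q\to\{0,1\}$ that ignores any unused positions.

\paragraph{Encoding by phases.}
Let $J$ be the disjoint union of $[q]$ and $\{0,1\}^q$. Let $W$ be a constant power of $2$ with $W\geq1+2|J|$. A \emph{row} is a vector in $\mathbb C^W$ with coordinates $z_0$, then $z_j$ and $z_j'$ for each $j\in J$, and then padding. Put $\nu=e^{2\pi\mathrm i/3}$, and define the linear forms
\[
\beta_j=\frac{z_j-\bar\nu z_0}{\nu-\bar\nu}.
\]
Let $L_e\subseteq\mathbb C^W$ be the subspace cut out by the following equations, in which $\sigma$ ranges over $\{0,1\}^q$:
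\begin{gather*}
z_0+z_j+z_j'=0\quad(j\in J),\qquad\beta_\sigma=0\quad(P_e(\sigma)=0),\\
\sum_\sigma\beta_\sigma=z_0,\qquad\beta_i=\sum_{\sigma:\,\sigma_i=1}\beta_\sigma\quad(i\in[q]).
\end{gather*}

Call a vector \emph{unimodular} if all its entries have modulus $1$. Say that a row \emph{encodes} $\sigma$ if, for each $i\in[q]$, we have $z_i=\nu$ when $\sigma_i=1$ and $z_i=\bar\nu$ when $\sigma_i=0$.

Consider a unimodular row in $L_e$ with $z_0=1$. The first equations force $\{z_j,z_j'\}=\{\nu,\bar\nu\}$, so every $\beta_j$ is $0$ or $1$. The other equations then say that the row encodes some $\sigma$ with $P_e(\sigma)=1$. Conversely, every satisfying $\sigma$ is encoded by such a row.

There are only finitely many predicates. By compactness, there is a constant $0<\zeta\le1/4$ for which the following holds.
\begin{quote}
($*$) Suppose a unimodular row is within $\zeta$ of $L_e$ and has $|z_0-1|\le\zeta$. Then its coordinates $z_1,\dots,z_q$ are each within $1/4$ of an encoding of some $\sigma$ with $P_e(\sigma)=1$.
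\end{quote}

A vector $z\in\mathbb C^{RW}$ has one row for each constraint. Define three subspaces:
\begin{align*}
S_1&=\{z:\text{row $e$ lies in $L_e$ for every $e$}\},\\
S_2&=\{z:z_{e,0}\text{ is the same for all }e\},\\
S_3&=\{z:z_{e,i}=z_{e',i'}\text{ whenever }v(e,i)=v(e',i')\}.
\end{align*}

Arthur can measure the projector onto each of them in polynomial time. For $S_1$, he performs a constant-size measurement controlled on $e$. For $S_2$, he tests for the uniform superposition over $e$, controlled on the coordinate being $z_0$. For $S_3$, he reversibly rewrites each used position $(e,i)$ as a variable $v$ together with an index in $[\deg v]$. He then tests that index for the uniform superposition.

\begin{lemma}\label{flat}
If the system is satisfiable, then some unimodular vector lies in $S_1\cap S_2\cap S_3$. Otherwise, for every unimodular $z$, one of the three measurements rejects $z/\sqrt{RW}$ with probability at least $\eta_0$, where $\eta_0>0$ is a constant.
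\end{lemma}

\begin{proof}
For the first claim, encode a satisfying assignment in every row, with $z_{e,0}=1$.

For the second, suppose all three measurements reject with probability at most $\eta$. Then $\operatorname{dist}(z,S_h)^2\le\eta RW$ for $h=1,2,3$.

From $S_2$ we get a number $\lambda$ with $\sum_e|z_{e,0}-\lambda|^2\le\eta RW$. Moving $\lambda$ to the nearest point of the unit circle at most doubles each of these distances. After multiplying $z$ by a global phase, we therefore have $\sum_e|z_{e,0}-1|^2\le4\eta RW$. From $S_3$ we get numbers $m_v$ with $\sum_{e,i}|z_{e,i}-m_{v(e,i)}|^2\le\eta RW$, where the sum is over used positions.

By Markov's inequality, all but a $6\eta W/\zeta^2$ fraction of the rows satisfy the hypotheses of ($*$) and have $|z_{e,i}-m_{v(e,i)}|\le1/4$ at every used position. Assign $v$ the value $1$ if $|m_v-\nu|\le1/2$, and the value $0$ otherwise. Since $|\nu-\bar\nu|>1$, this assignment agrees on each such row with the string $\sigma$ given by ($*$). So it violates at most a $6\eta W/\zeta^2$ fraction of the constraints. It follows that $\eta\geq\kappa\zeta^2/(6W)$.
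\end{proof}

\begin{proof}[Proof of Theorem \ref{nexp}]
Write $RW=2^g$. Arthur sends each Merlin the halves of $g$ EPR pairs. Each Merlin returns a string $m\in\{0,1\}^g$, and Arthur applies $Z^m=Z^{m_1}\otimes\dots\otimes Z^{m_g}$ to the corresponding halves that he kept. He then runs one of four tests, chosen uniformly. One is a swap test between his two registers. The others measure $S_1$, $S_2$ or $S_3$ on the first register.

Suppose a Merlin uses the measurement $\{F_m\}$. Averaged over his answer, Arthur's corrected register is in the state
\begin{equation}\label{steer}
\rho=2^{-g}\sum_mZ^mF_m^{\mathsf T}Z^m .
\end{equation}
The Merlins are unentangled, so Arthur holds a product $\rho_1\otimes\rho_2$ of two such states.

For completeness, take the unimodular vector $z$ from Lemma \ref{flat} and put $\psi=2^{-g/2}z$. Let $F_m^{\mathsf T}=Z^m\ket\psi\bra\psi Z^m$. These operators sum to $2^g\operatorname{diag}(|\psi_w|^2)=I$, so they form a measurement. By \eqref{steer}, $\rho=\ket\psi\bra\psi$, and every test accepts.

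For soundness, observe that conjugation by $Z^m$ does not change diagonal entries. Since $\sum_mF_m=I$, every diagonal entry of $\rho_1$ equals $2^{-g}$, whatever Merlin does.

Suppose Arthur rejects with probability $\eta$. The swap test gives $\tr\rho_1\rho_2\geq1-8\eta$. So $\rho_1$ has a unit eigenvector $\xi$ with eigenvalue at least $1-8\eta$, and $\|\rho_1-\ket\xi\bra\xi\|_1\le16\eta$. Comparing diagonals,
\[
\sum_w\big(|\xi_w|-2^{-g/2}\big)^2\le\sum_w\big||\xi_w|^2-2^{-g}\big|\le16\eta .
\]
Hence $\rho_1$ is within $O(\sqrt\eta)$ in trace distance of a pure state $2^{-g/2}z$ with $z$ unimodular. Each subspace test rejects that state with probability $O(\sqrt\eta)$. If $x\notin L$, then Lemma \ref{flat} gives $\eta=\Omega(1)$. This proves $\NEXP\subseteq\AM^{\mathrm q}(2)$.

Conversely, a nondeterministic machine can guess both measurements to exponential precision and compute Arthur's acceptance probability in exponential time. So $\AM^{\mathrm q}(2)\subseteq\NEXP$.

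For \textsc{3Sat}, run the same protocol on a polynomial-size Boolean PCP. Arthur can then store all the incidence lists explicitly, and $g=O(\log n)$.
\end{proof}

\subsection{Complexity Consequences}

\begin{proof}[Proof of Corollary \ref{eth}]
For $r=1$, the protocol of Section \ref{protocol} is a quantum free game with two teams of size two. It has $\poly(n)$ questions and total answer dimension $2^{\widetilde O(n^{1/3})}$. Its operators are built from explicit projectors and permutations. They can therefore be written down, to any constant accuracy in operator norm, in time $2^{\widetilde O(n^{1/3})}$.

Approximating the value to a small enough constant decides the \textsc{3Sat} instance. If the game has size $N$, then $n=\widetilde\Omega(\log^3N)$. Under the ETH, this takes time $2^{\Omega(n)}=N^{\widetilde\Omega(\log^2N)}$.
\end{proof}

\section{Limitations of Independent Classical Challenges}

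We now prove Theorems \ref{sub} and \ref{collapse}.

\subsection{Replacing a Merlin by an Observable}

Single out one Merlin, with answer space $B$ and question $y$. Let $A$ be the joint answer space of the others, and let $x$ be their joint question, which is uniform and independent of $y$. Write $d_A$ and $d_B$ for the two dimensions.

Let $a=(a_x)_x$ be any family of states on $A$. Against $a$, the best payoff on question $y$ is
\begin{equation}
f_y(a)=\|H_y(a)\|,\qquad\text{where}\quad H_y(a)=\E_x\tr_A\big[M_{x,y}(a_x\otimes I)\big]\succeq0 .
\end{equation}
For a tuple $\mathbf x=(x_1,\dots,x_s)$, write $a_{\mathbf x}=a_{x_1}\otimes\dots\otimes a_{x_s}$.

\begin{lemma}\label{demerlin}
Let $\Lambda\geq\max\{1,\ln d_B\}$, let $s\geq\Lambda$ be an integer, and put $\theta=\sqrt{\Lambda/s}$. There are operators $0\preceq N_{y,\mathbf x}\preceq I$ on $A^{\otimes s}$ such that, for every $y$ and every family $a$,
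\[
\Big|\E_{\mathbf x}\tr[N_{y,\mathbf x}\,a_{\mathbf x}]-f_y(a)\Big|\le\theta .
\]
Here $x_1,\dots,x_s$ are independent and uniform.
\end{lemma}

\begin{proof}
Fix $y$. Let $M_l$ be $M_{x_l,y}$ acting on $B$ and the $l$th copy of $A$. Define
\[
K=\sum_{l=1}^sM_l,\qquad Z=\frac1{d_B}\tr_Be^{\theta K},\qquad N_{y,\mathbf x}=\frac{\ln Z}{s\theta}.
\]
Since $0\preceq K\preceq sI$, we have $0\preceq N_{y,\mathbf x}\preceq I$. Fix $a$, and abbreviate $H=H_y(a)$ and $f=f_y(a)$.

\emph{Lower bound.} Let $\ket\beta$ be a top eigenvector of $H$. Then $Z\succeq d_B^{-1}\bra\beta e^{\theta K}\ket\beta$, as operators on $A^{\otimes s}$. The logarithm is operator monotone and operator concave. So the operator Jensen inequality gives
\[
\ln Z\succeq\theta\bra\beta K\ket\beta-(\ln d_B)I .
\]
Moreover $\E_{\mathbf x}\tr[\bra\beta K\ket\beta\,a_{\mathbf x}]=sf$. Hence
\[
\E_{\mathbf x}\tr[N_{y,\mathbf x}\,a_{\mathbf x}]\geq f-\frac\Lambda{s\theta}=f-\theta .
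\]

\emph{Upper bound.} For an operator $Y$ on $A^{\otimes s}\otimes B$ that may depend on $\mathbf x$, put
\[
\Phi(Y)=\E_{\mathbf x}\tr_{A^{\otimes s}}[Y(a_{\mathbf x}\otimes I)].
\]
Expand $e^{\theta K}$ into words $M_{l_1}\cdots M_{l_j}$. Suppose an index $l$ occurs exactly once in a word. No other factor depends on $x_l$ or acts on the $l$th copy of $A$. So averaging over $x_l$ and tracing out that copy replaces $M_l$ by $H$, in the same position.

Consequently, if $h$ indices occur exactly once, then $\|\Phi(M_{l_1}\cdots M_{l_j})\|\le f^h$. Grouping the words by the multiplicity of each index, and using $\theta\le1$, we get
\[
\|\Phi(e^{\theta K})\|\le\Big(1+\theta f+\sum_{i\geq2}\frac{\theta^i}{i!}\Big)^s\le e^{s(\theta f+\theta^2)} .
\]
By concavity of the logarithm,
\[
\E_{\mathbf x}\tr[a_{\mathbf x}\ln Z]\le\ln\E_{\mathbf x}\tr[a_{\mathbf x}Z]=\ln\frac{\tr\Phi(e^{\theta K})}{d_B}\le s(\theta f+\theta^2).
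\]
Dividing by $s\theta$ gives the upper bound $f+\theta$.
\end{proof}

\subsection{Subsampling with $k$ Merlins}

We use the matrix Hoeffding bound \cite{tropp}. If $X_1,\dots,X_t$ are independent Hermitian $d\times d$ matrices with mean zero and norm at most $1$, then
\begin{equation}\label{hoeffding}
\E\lambda_{\max}\Big(\frac1t\sum_jX_j\Big)\le\sqrt{\frac{2\ln d}t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sub}]
Restricting an optimal strategy to the sampled questions shows that $\E_S\omega(G_S)\geq\omega(G)$.

For the other direction, first sample the questions $y_1,\dots,y_t$ of a single Merlin, and call the resulting game $G'$. In the notation above,
\[
\omega(G)=\max_a\E_yf_y(a),\qquad\omega(G')=\max_a\frac1t\sum_jf_{y_j}(a).
\]
Both maxima are over the same set of families $a$, namely those that the other Merlins can realize.

Put $\delta=\varepsilon/k$ and $s=\lceil16\Lambda/\delta^2\rceil\le17\Lambda/\delta^2$, so that $\theta\le\delta/4$. Applying Lemma \ref{demerlin} to both terms,
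\begin{align*}
\omega(G')-\omega(G)
&\le\frac\delta2+\sup_a\E_{\mathbf x}\tr\Big[a_{\mathbf x}\Big(\frac1t\sum_jN_{y_j,\mathbf x}-\E_yN_{y,\mathbf x}\Big)\Big]\\
&\le\frac\delta2+\E_{\mathbf x}\lambda_{\max}\Big(\frac1t\sum_jN_{y_j,\mathbf x}-\E_yN_{y,\mathbf x}\Big).
\end{align*}
The last expression does not involve $a$. Take the expectation over $y_1,\dots,y_t$, and apply \eqref{hoeffding} for each fixed $\mathbf x$, in dimension $d_A^s\le e^{s\Lambda}$. Since $t\geq136\Lambda^2/\delta^4$, this gives
\[
\E\omega(G')\le\omega(G)+\frac\delta2+\sqrt{\frac{2s\Lambda}t}\le\omega(G)+\delta .
\]

The game $G'$ is again a quantum free game with the same answer spaces. So we can sample the questions of the $k$ Merlins one after another, and the total error is at most $k\delta=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
The first containment is immediate, since Arthur can ignore the challenges.

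For the second, consider a protocol with completeness $c$ and soundness $c-6\varepsilon$, where $\varepsilon\geq1/\poly(n)$. The answers have polynomial length, so Theorem \ref{sub} applies with $t=\poly(n)$. The reduction samples $S$.

Changing one of the $kt$ sampled questions changes $\omega(G_S)$ by at most $1/t$. By the Efron--Stein inequality, $\omega(G_S)$ has variance at most $k/t$. By Chebyshev's inequality, it is within $\varepsilon$ of its mean with probability at least $0.99$. In that event,
\[
\omega(G_S)\geq c-\varepsilon\ \text{ on yes-instances},\qquad\omega(G_S)\le c-4\varepsilon\ \text{ on no-instances}.
\]

Given $S$, telling these cases apart is a $\QMA(kt)$ promise problem. There is one unentangled proof for each sampled question of each Merlin. The verifier picks one sampled question per Merlin and runs Arthur on the corresponding proofs. Its maximum acceptance probability is exactly $\omega(G_S)$. By Theorem \ref{product}, this promise problem is in $\QMA(2)$.
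\end{proof}

\section{Conclusions and Open Problems}

Independent challenges and unentangled answers each give a quadratic saving for \textsc{3Sat}. Together they give a cubic one, and each further round of public coins lowers the exponent again. Independence of the challenges remains a real restriction when each challenge is classical and goes to one Merlin. It is no restriction at all when the challenges are quantum. Several questions remain.

\begin{enumerate}
\item[(1)] Can the challenge in Theorem \ref{cube} be removed cheaply? It has $O(b)$ possible values, where $b=\widetilde O(n^{1/3})$. Suppose it could be eliminated while multiplying the communication by $b^\gamma$, for some $\gamma<1/2$. Then \textsc{3Sat} would have $\QMA(2)$ proofs of length $n^{1/2-\Omega(1)}$, and the Best Separable State conjecture of \cite{aim} would be false under the ETH.

\item[(2)] Is the exponent $1/3$ optimal for $\QAM(2,2)$? Can $\QAM(k,1)$ protocols beat the exponent $1/2$? Our protocol needs two unentangled Merlins who see the same challenge, in order to run the power test.

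\item[(3)] Does subsampling hold for teams of size two, so that $\QAM(2,2)\subseteq\mathsf{BP}\cdot\QMA(2)$? Lemma \ref{demerlin} approximates a top eigenvalue. One would need an analogue for the maximum over product states.

\item[(4)] What is the optimal sample size in Theorem \ref{sub}, as a function of $k$ and $\varepsilon$?

\item[(5)] Is $\QMA(2)\subseteq\mathsf{EXP}$? By Theorem \ref{nexp}, a proof would have to break down once each prover's state is constrained to have a uniform diagonal, unless $\mathsf{EXP}=\NEXP$.
\end{enumerate}

\end{document}
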